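\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,parskip,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\set}{\{}{\}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\title{The threshold for nearly logarithmic partial shattering is polynomial}
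\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_k(n,t)$ be the least number of permutations of $\set{1,\dots,n}$ that induce at least $t$ different orders on every set of size $k$. Gir\~ao, Michel, and Tamitegama proved that $f_k(n,t)=\Theta(\sqrt{\log n})$ for some values of $t$ linear in $k$, and that $f_k(n,t)=\Theta(\log n)$ for $t>2^{k-1}$. They asked what happens in the exponentially long range in between.

We show that essentially the whole transition takes place while $t$ is polynomial in $k$. If $s\ge2$ and $k$ is large in terms of $s$, then
\[
f_k(n,k^s)=(\log n)^{1-\Theta(1/\log s)},
\]
where the implied constants are absolute. The lower bound holds for every $k$. In particular, the exponent of $\log n$ tends to $1$ as $k$ grows if and only if $t$ is superpolynomial in $k$.
\end{abstract}

\section{Introduction}

A set $X\subseteq[n]=\set{1,\dots,n}$ is \emph{$t$-shattered} by a family of permutations of $[n]$ if at least $t$ different orders of $X$ occur in the family. We write $f_k(n,t)$ for the size of a smallest family by which every set of size $k$ is $t$-shattered, and we think of $k$ and $t$ as fixed while $n$ grows. The case $t=k!$ goes back to Spencer~\cite{spencer}, who proved that $f_k(n,k!)=\Theta(\log n)$. F\"uredi~\cite{furedi} and Radhakrishnan~\cite{radhakrishnan} later sharpened the lower bound using entropy.

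F\"uredi~\cite{furedi} asked whether every problem of this kind has the answer $\Theta(1)$, $\Theta(\log\log n)$, or $\Theta(\log n)$. Johnson and Wickes~\cite{jw} confirmed this for $f_3(n,t)$. Gir\~ao, Michel, and Tamitegama~\cite{gmt} then discovered a further growth rate and obtained the following picture.

\begin{theorem}[Gir\~ao, Michel, Tamitegama, 2024]\label{thm:known}
For $k\ge4$,
\[
f_k(n,t)=\begin{cases}
t&\text{if }t\le2,\\
\Theta(\log\log n)&\text{if }3\le t\le2^{\ceil{\log k}},\\
\Theta(\sqrt{\log n})&\text{if }2^{\ceil{\log k}}<t\le\min\set{2k,2^{\ceil{\log k}}+4},\\
\Theta(\log n)&\text{if }2^{k-1}<t\le k!.
\end{cases}
\]
\end{theorem}

The third range ends by $t=2k$, and the fourth only begins after $t=2^{k-1}$. In between, the theorem gives the bounds $\Omega(\sqrt{\log n})$ and $\cO(\log n)$, and we know of no better ones in the literature. This gap is the main open problem of~\cite{gmt}.

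\begin{question}[Gir\~ao, Michel, Tamitegama, 2024]
How does $f_k(n,t)$ grow for the values of $t$ not covered by Theorem~\ref{thm:known}?
\end{question}

We show that the answer is governed by the degree of $t$ as a power of $k$.

\begin{theorem}\label{thm:main}
Let $k^2\le t\le k!$ and write $t=k^s$. Then,
\[
f_k(n,t)=\Omega\big((\log n)^{1-6/\log s}\big).
\]
If moreover $\log k\ge2^{13}(\log s)^2$, then, with $c=2^{-19}$,
\[
f_k(n,t)=\cO\big((\log n)^{1-c/\log s}\big).
\]
\end{theorem}

So, for $2\le s\le2^{\sqrt{\log k}/100}$, the distance of the exponent from $1$ is determined up to an absolute constant factor. For all larger $s$, this distance is $\cO(1/\sqrt{\log k})$. This locates the threshold for nearly logarithmic growth.

\begin{corollary}
If $t=t(k)\le k!$ grows faster than every polynomial in $k$, then $f_k(n,t)=(\log n)^{1-o(1)}$, where the $o(1)$ term tends to $0$ as $k\to\infty$. If $t$ is bounded by a polynomial in $k$, then there is an $\eps>0$ such that $f_k(n,t)=\cO((\log n)^{1-\eps})$ for all large $k$.
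\end{corollary}

In particular, the $\sqrt{\log n}$ regime ends before $t=k^C$ for an absolute constant $C$. Almost all of the gap in Theorem~\ref{thm:known} behaves like its upper end.

The lower bound is our main contribution. It is a special case of the following result.

\begin{theorem}\label{thm:lower}
Let $h$, $d$, and $r$ be positive integers with $\binom{h}{\le d}\ge k$, and suppose that $\log t>2h\binom{r}{\le d}^2$. Then, $f_k(n,t)=\Omega\big((\log n)^{r/(r+3)}\big)$.
\end{theorem}

Taking $h=d=\ceil{\log k}$ gives the first half of Theorem~\ref{thm:main}. Smaller values of $d$ do better when $t$ is very large. For instance, if $t\ge2^{k^\eps}$ and $k$ is large, then $d=\ceil{2/\eps}$, $h=\ceil{dk^{1/d}}$, and $r=\floor{k^{\eps/(8d)}}$ show that the exponent is at least $1-k^{-\Omega(\eps^2)}$.

To prove Theorem~\ref{thm:lower}, we build a set by repeated doubling: we join a configuration to a copy of itself that every permutation orders in the same way. The $\Omega(\sqrt{\log n})$ bound in~\cite{gmt} has this form, as does an argument of Fox, Pach, and Suk~\cite{fps} for semi-algebraic colourings. In~\cite{gmt}, every permutation also separates the two copies. This cannot be arranged once there are many more than $\sqrt{\log n}$ permutations, so we have to tolerate failures, and we must prevent any one permutation from failing often. We do this by hiding the permutations that have already failed among many random samples of the configuration.

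The upper bound is a construction.

\begin{theorem}\label{thm:upper}
Let $t=k^s$ with $s\ge2$ and $\log k\ge2^{13}(\log s)^2$. Then, with $r=\ceil{20\log s}$, we have $f_k(n,t)=\cO\big((\log n)^{1-2^{-14}/(r+1)}\big)$.
\end{theorem}

As in~\cite{gmt}, we use lexicographic permutations. A set on which they induce few orders must contain a large cube. Moving $r$ of its directions to the front cuts the cube into $2^r$ subcubes, and the difficulty is to order many of these subcubes independently. We achieve this with an idea from two-server private information retrieval~\cite{cgks,wy}.

Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}, and Section~\ref{sec:upper} that of Theorem~\ref{thm:upper}. Section~\ref{sec:open} discusses what remains open, including the exact value of the exponent.

\textbf{Notation.} Logarithms are binary, and $\binom{a}{\le d}=\sum_{i\le d}\binom ai$. Implied constants may depend on all fixed parameters, except that those in exponents of $\log n$ are absolute. We write $H$ for entropy and $I$ for mutual information. All probability spaces are finite, and all strings are binary. We write $u\preceq z$, and say that $z$ \emph{extends} $u$, if $u$ is a prefix of $z$. Two strings are \emph{comparable} if one extends the other.

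\section{Lower bounds}\label{sec:lower}

Let $N=\ceil{\log n}$ be large. A permutation assigns to each element of $[n]$ its \emph{rank string}, the $N$-bit binary expansion of its position (counted from $0$). The order of two elements is decided as soon as we know incomparable prefixes of their rank strings. We will reveal such prefixes gradually. In this section all strings have length at most $N$, and $\tO$ hides factors of $(\log N)^{\cO(1)}$.

Let $X_1,\dots,X_M$ be random strings and let $G$ be a random variable. The \emph{scan} of these strings with \emph{base} $G$, \emph{precision} $q$, and $T$ rounds first reveals $G$, and then \emph{visits} $X_1,\dots,X_M$ in order, $T$ times over. The \emph{history} of a visit is everything revealed before it. A visit to $X_i$ reveals the shortest prefix $u$ of $X_i$ such that
\[
\PP(u\preceq X_i\mid\text{history})\le1/q,
\]
and we then say that it \emph{succeeds}. If there is no such prefix, the visit reveals all of $X_i$ and \emph{exhausts} it. Each prefix obtained from $X_i$ extends the previous one, and we call the last one the prefix of $X_i$ \emph{revealed by} the scan. We identify a scan with its transcript, including the base. All our scans have $M\le2N^2$ and $T\le N$, and $q$ is a power of $N$ with $N^{20}\le q\le N^{\cO(1)}$.

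We need two properties of a visit with a given history. First, at most $q(N+1)$ strings are prefixes of $X_i$ with probability greater than $1/q$. So the visit has at most $3q(N+1)$ outcomes, and its outcome can be written with $\beta=\cO(\log N)$ bits. Second, the successful outcomes are pairwise incomparable, and each has probability at most $1/q$. So, for any fixed string $z$, the visit succeeds with a prefix of $z$ with probability at most $1/q$.

Suppose that a random variable $V$ specifies $\cO(1)$ strings. We say that $V$ \emph{hits} a visit if the visit succeeds with a prefix of one of these strings. Hitting a visit requires information about it.

\begin{lemma}\label{lem:hit}
A visit with history $\cH$ and outcome $O$ is hit by $V$ with probability at most $I(V;O\mid\cH)+\cO(1/q)$. This remains true if we add information to $\cH$ that does not change the conditional distribution of $O$.
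\end{lemma}

\begin{proof}
Condition on $\cH$. Let $P$ be the distribution of $(V,O)$, let $Q$ be the product of its marginals, and let $E$ be the event of a hit. Then $Q(E)=\cO(1/q)$, and Jensen's inequality gives
\[
P(E)-\EE_P\log(P/Q)=\EE_P\log\big(2^{\one_E}Q/P\big)\le\log(1+Q(E))=\cO(1/q).
\]
The average of $\EE_P\log(P/Q)$ over $\cH$ is $I(V;O\mid\cH)$.
\end{proof}

Over all visits of a scan, the error terms add up to less than $N^{-10}$.

Next, we show that a long scan almost determines a shorter one, even if their bases differ. Let $V$ be a scan of $X_1,\dots,X_M$ and let $W$ be a scan of $Y_1,\dots,Y_{M'}$. We say that $W$ \emph{follows} $V$ if each $Y_a$ is assigned some $X_i$, with no $X_i$ used more than twice, such that $Y_a$ always extends the prefix of $X_i$ revealed by $V$. The string $Y_a$ \emph{escapes} $V$ if the prefix of $Y_a$ revealed by $W$ extends the prefix of $X_i$ revealed by $V$.

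\begin{lemma}\label{lem:follow}
Let $V$ be a scan with base $G$ and $T$ rounds. Let $W$ be a scan that follows $V$, with base $G'$ and $T'$ rounds, where $1\le T'\le T/\log^3N$. Let $\gamma$ be the expected number of strings exhausted by $V$, and put $\kappa=H(G'\mid G)+N^{-10}$. Then, the expected number of strings that escape $V$ is $\tO(\gamma+\kappa/T)$, and $H(W\mid V)=\tO(\kappa+T'\gamma)$.
\end{lemma}

\begin{proof}
Divide an initial part of $V$ into $L=\ceil{15\log N}$ blocks of $B=\floor{T/L}$ rounds. Let $V_l$ be the transcript up to the end of block $l$, with $V_0=G$, and let $b_l$ be the expected number of strings that escape $V_l$.

To describe $W$ given $V_l$, first describe $G'$ and then go through the visits of $W$. Consider a visit to $Y_a$. If the part of $Y_a$ known from $V_l$ has a prefix whose probability, given the history of this visit, is at most $1/q$, then the outcome is already determined. Otherwise, we write it down using $\beta$ bits, and in this case $Y_a$ escapes $V_l$. Hence,
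\begin{equation}\label{eq:encode}
H(W\mid V_l)\le H(G'\mid G)+\beta T'b_l.
\end{equation}
If $Y_a$ escapes $V_{l+1}$, then either $V$ exhausts the string assigned to $Y_a$, or the prefix of $Y_a$ revealed by $W$ hits all $B$ visits to that string in block $l+1$. By Lemma~\ref{lem:hit} and the chain rule, the expected number of hits in this block is at most $H(W\mid V_l)+N^{-10}$. Therefore,
\[
b_{l+1}\le2\gamma+\frac{2(\kappa+\beta T'b_l)}{B}\le2\gamma+\frac{2\kappa}{B}+\frac{b_l}{2}.
\]
Since $b_0\le2N^2$, we get $b_L\le4\gamma+4\kappa/B+N^{-12}=\tO(\gamma+\kappa/T)$. A string that escapes $V$ also escapes $V_L$, which proves the first assertion. The second follows from~\eqref{eq:encode} with $l=L$.
\end{proof}

We say that random strings have \emph{room} $T$ at precision $q$ if their scan with trivial base, precision $q$, and $T$ rounds never exhausts a string. Room is the resource that we spend in each doubling step. It can be extracted from a scan that is only likely to succeed.

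\begin{lemma}\label{lem:prune}
Let $W$ be a scan of $X_1,\dots,X_M$ with trivial base, precision $q$, and $T$ rounds, and let $(Y_i)_{i\in K}$ be random strings, where $K\subseteq[M]$. Let $\cE$ be an event of probability at least $1/2$ on which $W$ exhausts no string and each $Y_i$ extends the prefix of $X_i$ revealed by $W$. Then, under some distribution supported on $\cE$, the strings $Y_i$ have room $T$ at precision $q/N^4$.
\end{lemma}

\begin{proof}
Let $s\le2N^3$ be the number of visits and let $q'=q/N^4$. Call a history of $j$ visits \emph{good} if, given this history, $\cE$ has probability at least $\frac12\big(1-\frac{j}{s+1}\big)$. The empty history is good. From a good history, the next visit leads to a good history with probability at least $1/(2s+2)$, and it can only do so by succeeding. So there are at least $q/(2s+2)\ge q'$ good continuations.

Keep $q'$ of them if the visit is to a string $X_i$ with $i\in K$, and keep one otherwise. Choose a kept continuation uniformly at random at each visit, and finally choose a point of $\cE$ with the resulting transcript. At a visit to $X_i$ with $i\in K$, the string $Y_i$ now extends exactly one of $q'$ pairwise incomparable strings, each with probability $1/q'$. By induction, each visit of the scan of $(Y_i)_{i\in K}$ at precision $q'$ succeeds and reveals exactly which continuation was chosen.
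\end{proof}

We now come to the doubling step. In the application, a random point $\omega$ is a configuration of elements of $[n]$. Each permutation divides the configuration into clusters, and has one string for each cluster, which is a common prefix of the rank strings in that cluster. We want a second configuration $\bar\omega$ such that all comparisons between $\omega$ and $\bar\omega$ are fixed. Ideally, every cluster merges with its copy and the merged clusters still have room. For a small set $F$ of clusters this will fail, and we keep the two copies apart. The point of the next lemma is that $F$ is small with respect to weights of our choice, however uneven they are.

\begin{lemma}\label{lem:double}
Fix positive integers $\Delta$ and $c$. Let $J\ge N^{\Omega(1)}$ be an integer and put $\theta=J^\Delta$. Let $Z_1,\dots,Z_M$ be random strings on a probability space $(\Omega,\mu)$ that have room $T$ at precision $q$, where $\theta^2J^3\le T\le N$. Suppose that $[M]$ is partitioned into groups of size at most $c$, that each $i\in[M]$ has an integer depth $D_i\ge1$, and that $w=\sum_iJ^{D_i}\le N^2$.

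Then, there are a set $F\subseteq[M]$ with $\sum_{i\in F}J^{D_i}\le w/(2\theta)$ and a distribution on pairs $(\omega,\bar\omega)$ of points in the support of $\mu$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $i$ and $i'$ lie in the same group (possibly $i=i'$), then $Z_i(\omega)$ and $Z_{i'}(\bar\omega)$ are always incomparable, and their lexicographic order is constant.
\item For $i\notin F$ take the longest common prefix of $Z_i(\omega)$ and $Z_i(\bar\omega)$, and for $i\in F$ take both of these strings. The resulting strings have room $\floor{T/J^2}$ at precision $q/N^4$.
\end{enumerate}
\end{lemma}

A natural attempt is to let $\omega$ and $\bar\omega$ be independent given a long scan; conditionally independent copies are a standard device in entropy arguments. The comparisons then carry $\cO(M)$ bits, so fixing them spoils the room of only a few strings. However, these could be the heavy strings, and we lack the room to protect them by scanning them for longer. Instead, we take $J^{D_i}$ samples of the $i$-th string, make the two copies agree on a short scan of all these samples, and only then decide which sample is the real one. The information revealed afterwards is spread over the samples, so little of it concerns the real one.

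\begin{proof}
Let $R$ be the least integer with $J^R\ge N^3$. Then $R=\cO(1)$, and $D_i<R$ for all $i$. Put
\[
w_j=wJ^{-j},\qquad S=\floor{T/(R+1)},\qquad\lambda=\theta J.
\]
We have $S\ge\theta^2J^2$, $M\le w_1$, and $N^{-4}\le w_R\le N^{-1}$. The lower bound on $w_R$ lets us absorb all error terms of size $N^{-10}$ below. All scans in this proof have precision $q$.

We first construct the samples. Divide an initial part of the scan of $Z_1,\dots,Z_M$ into stages $0,\dots,R$ of $S$ rounds each. Take a complete $J$-ary tree of height $R$ with root $o$. Going down the tree, give each node $v$ at depth $j$ a transcript $\xi_v$ of stage $j$, sampled conditionally on the transcripts of its proper ancestors and otherwise independently. Write $\xi=(\xi_v)_v$, and let $Z_i^v$ be the prefix of $Z_i$ revealed along the path from $o$ to $v$.

Let $A$ be the scan with base $\xi_o$ and $\lambda$ rounds of the $w$ strings $Z_i^v$, where $i\in[M]$ and $v$ has depth $D_i$. Let $\bar\xi$ be a copy of $\xi$ that is conditionally independent of $\xi$ given $A$, and define $\bar Z_i^v$ accordingly. Both copies produce the same transcript $A$. So $\bar\xi_o=\xi_o$, and the prefix of $Z_i^v$ revealed by $A$ is also a prefix of $\bar Z_i^v$. A pair $(i,i')$ from one group is \emph{unresolved} at $v$ if $Z_i^v$ and $\bar Z_{i'}^v$ are comparable.

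\begin{claim}\label{clm:resolve}
Let $v$ have depth $j\ge1$. The expected number of pairs that are unresolved at $v$ is $\tO(w_j/(\theta J))$, and so is the expected number of strings $Z_i^v$ that $A$ exhausts.
\end{claim}

\begin{proof}
Let $\zeta$ consist of the transcripts $\xi_u$ for all nodes $u$ outside the subtree rooted at $v$. At most $w_j$ of the strings scanned by $A$ belong to this subtree, and $\zeta$ determines the others. Hence, $H(A\mid\zeta)\le\beta\lambda w_j$. Since $\bar\xi$ is independent of $\xi$ given $A$,
\[
I(A,\bar\xi;\xi_v\mid\zeta)=I(A;\xi_v\mid\zeta)\le\beta\lambda w_j.
\]
If $A$ exhausts $Z_i^v$, or if $Z_i^v\preceq\bar Z_{i'}^v$ for some $i'$ in the group of $i$, then $(A,\bar\xi)$ hits all $S$ visits to $Z_i$ in $\xi_v$. Apply Lemma~\ref{lem:hit} with $\zeta$ added to the histories. By the chain rule, the expected number of such $i$ is $\tO(\lambda w_j/S)=\tO(w_j/(\theta J))$. The case $\bar Z_{i'}^v\preceq Z_i^v$ is symmetric.
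\end{proof}

We now choose the real sample. Let $\ell$ be a uniformly random leaf, independent of $(\xi,\bar\xi)$, and let $\ell_j$ be its ancestor at depth $j$. Sample $\omega$ from $\mu$ conditionally on $\xi_{\ell_0},\dots,\xi_{\ell_R}$, and sample $\bar\omega$ from $\bar\xi$ in the same way. Put $X_i^j=Z_i^{\ell_j}$ and $\bar X_i^j=\bar Z_i^{\ell_j}$. For every pair $(i,i')$ from one group, let $C_j$ record whether it is unresolved at $\ell_j$ and, if it is not, which of $X_i^j$ and $\bar X_{i'}^j$ is lexicographically smaller.

Our aim is a scan whose base determines both the comparisons and the set $F$. We approach it one depth at a time. Let $W_0=\xi_o$, which is a scan of the strings $Z_i(\omega)$ with trivial base $G_0$ and $T_0=S$ rounds, and let $F_0=\emptyset$. For $j=1,\dots,R$, define the following.
\begin{itemize}
\item $G_j=(C_1,\dots,C_j,F_0,\dots,F_{j-1})$ and $T_j=\floor{S/(J\log^{4j}N)}$.
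\item $W_j$ is the scan of the $2M$ strings $X_i^j$ and $\bar X_i^j$ with base $G_j$ and $T_j$ rounds.
\item $F_j$ consists of $F_{j-1}$ and all $i$ for which the prefix of $X_i^j$ revealed by $W_j$ is incomparable with $\bar X_i^j$.
\end{itemize}
Note that $W_j$ follows $W_{j-1}$, that $T_j\le T_{j-1}/\log^3N$, and that $T_j\ge T/J^2\ge J$. Put $x_j=H(W_j\mid W_{j-1})$.

The probabilities used by these scans are not conditioned on $\ell$. So $W_j$ is a fixed function of the transcripts of $\xi$ and $\bar\xi$ along the path to $\ell_j$. Applying this function to the path to an arbitrary node $u$ at depth $j$ defines a variable $W^u$ that depends only on $(\xi,\bar\xi)$, and $W_j=W^{\ell_j}$.

Each of $\xi$, $\bar\xi$, and $A$ starts with $\xi_o$ and continues with a sequence of visits, each of which belongs to a node. For $\xi$ and $\bar\xi$, we list the nodes in order of depth and include all earlier visits in the history. A visit with index $i$ is hit by $(W_1,\dots,W_b)$ if it succeeds with a prefix of one of the $2b$ strings that these scans reveal for the index $i$.

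\begin{claim}\label{clm:hide}
Let $1\le j,b\le R$. In each of $\xi$, $\bar\xi$, and $A$, the expected number of visits that belong to $\ell_j$ and are hit by $(W_1,\dots,W_b)$ is at most
\[
\sum_{a=1}^b x_aJ^{-\max\set{j-a,0}}+N^{-10}.
\]
\end{claim}

\begin{proof}
For a visit with history $\cH$ and outcome $O$, and a node $u\ne o$, put
\[
\iota(u,O)=I\big(W^u;O\bigm|\cH,\ W^{u'}\text{ for all proper ancestors }u'\text{ of }u\big).
\]
Fix $\ell$. By Lemma~\ref{lem:hit} and the chain rule, the visit is hit with probability at most $\sum_{a\le b}\iota(\ell_a,O)+\cO(1/q)$. For a fixed node $u$ with parent $u^-$, the chain rule along the sequence of visits gives $\sum_O\iota(u,O)\le H(W^u\mid W^{u^-})$. The average of the right-hand side over all nodes $u$ at depth $a$ is $H(W_a\mid W_{a-1},\ell)\le x_a$. Finally, given $\ell_a=u$, any one visit belongs to $\ell_j$ with probability at most $J^{-\max\set{j-a,0}}$. Averaging over $\ell$ proves the claim.
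\end{proof}

We can now show that the new information decays geometrically with the depth.

\begin{claim}\label{clm:decay}
For $1\le j\le R$, we have $x_j=\tO(w_j)$ and $\EE\abs{F_j\setminus F_{j-1}}=\tO(w_j/J)$, and the expected number of strings exhausted by $W_j$ is $\tO(w_j/S)$.
\end{claim}

\begin{proof}
We use induction on $j$, and first show that $H(G_j\mid G_{j-1})=\tO(w_j)$. For $j=1$, this holds because $H(C_1)=\cO(M)$. Let $j\ge2$. Given $C_{j-1}$, only the pairs unresolved at $\ell_{j-1}$ contribute to $C_j$, so $H(C_j\mid C_{j-1})=\tO(w_j)$ by Claim~\ref{clm:resolve}. A random subset of $[M]$ of expected size $z$ has entropy at most $z\log(eM/z)$, so $H(F_{j-1}\mid F_{j-2})=\tO(w_j)$ by induction.

The expected number of strings exhausted by $W_{j-1}$ is $\tO(w_{j-1}/S)$; for $j=1$ it is zero. Since $T_j\le S/J$, Lemma~\ref{lem:follow} gives
\[
x_j=\tO(w_j+T_jw_{j-1}/S)=\tO(w_j).
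\]
It also shows that the expected number of strings that escape $W_{j-1}$ is $\tO(w_{j-1}/S+w_j/T_{j-1})=\tO(w_j/J)$.

If $W_j$ exhausts $X_i^j$, then it hits all $S$ visits to $Z_i$ in $\xi_{\ell_j}$, and similarly for $\bar X_i^j$ and $\bar\xi$. By Claim~\ref{clm:hide} with $b=j$, the expected number of exhausted strings is therefore $\tO\big(\sum_{a\le j}w_aJ^{a-j}/S\big)=\tO(w_j/S)$.

Finally, let $i\in F_j\setminus F_{j-1}$, and let $u$ be the prefix of $X_i^{j-1}$ revealed by $W_{j-1}$. Then $u$ is comparable with $\bar X_i^{j-1}$. If $u\preceq\bar X_i^{j-1}$, which always holds for $j=1$, then $i\in F_j$ forces $X_i^j$ to escape $W_{j-1}$. Otherwise, $(i,i)$ is unresolved at $\ell_{j-1}$. By the bound on escaping strings and Claim~\ref{clm:resolve}, each case accounts for $\tO(w_j/J)$ indices in expectation.
\end{proof}

Next, we bound the weight of $F_R$. Let $i\in F_R$ have depth $D_i=j$, and let $u$ be the prefix of $X_i^j$ revealed by $A$. Then $u$ is a common prefix of $X_i^R$ and $\bar X_i^R$. One of $W_1,\dots,W_R$ reveals a prefix of $X_i^R$ that is not a prefix of $\bar X_i^R$, and this prefix must extend $u$. So either $A$ exhausts $X_i^j$, or all $\lambda$ visits of $A$ to $X_i^j$ are hit. By Claims~\ref{clm:resolve}, \ref{clm:hide}, and~\ref{clm:decay}, the expected number of such $i$ is $\tO(w_j/(\theta J)+w_j/\lambda)=\tO(w_j/(\theta J))$. Multiplying by $J^j$ and summing over $j$ gives
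\[
\EE\sum_{i\in F_R}J^{D_i}=\tO\Big(\frac{w}{\theta J}\Big)=o(w/\theta).
\]

Let $\cE$ be the event that this weight is at most $w/(2\theta)$, no pair is unresolved at $\ell$, the scan $W_R$ exhausts no string, and $F_R=F_{R-1}$. Since $w_R\le1/N$, Markov's inequality shows that $\cE$ has probability $1-o(1)$. Condition on a value of $G_R$ given which $\cE$ has probability at least $1/2$. This fixes $C_R$ and the set $F=F_{R-1}$. So $F$ has the required weight, and (i) holds on $\cE$.

For $i\notin F$, the prefix of $X_i^R$ revealed by $W_R$ is comparable with $\bar X_i^R$ on $\cE$. It cannot extend $\bar X_i^R$, since $(i,i)$ is not unresolved. So it is a common prefix of $Z_i(\omega)$ and $Z_i(\bar\omega)$. Applying Lemma~\ref{lem:prune} to $W_R$ gives a distribution supported on $\cE$ that satisfies (ii).
\end{proof}

To prove the theorem, we multiply the weight of a cluster by $\theta$ whenever it fails to merge with its copy. The total weight stays small, so no cluster can fail often.

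\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a family of $m$ permutations of $[n]$, where $1\le m\le N^{r/(r+3)}$. We find a set of size $k$ that is not $t$-shattered. Put
\[
\Delta=2h+1,\qquad J=\ceil{N^{1/(\Delta(r+4))}},\qquad\theta=J^\Delta.
\]
Then $\theta^{r+4}=(1+o(1))N$ and $m=o(\theta^{r+1}/\log N)$.

Pick a uniformly random element of $[n]$, and scan its $m$ rank strings for $\theta^3$ rounds at precision $q=N^{4h+24}$. If a string is exhausted, then fewer than $q$ elements are consistent with the transcript. There are at most $2^{\beta\theta^3m}=n^{o(1)}$ transcripts, so this has probability $o(1)$. By Lemma~\ref{lem:prune}, there is a distribution on $[n]$ under which the rank strings have room $\theta^3$ at precision $N^{4h+20}$. Give each of these strings depth $1$.

We apply Lemma~\ref{lem:double} $h$ times. After $j$ steps, we will have random distinct elements $y_\eps\in[n]$, indexed by $\eps\in\set{0,1}^j$, and a family of random strings with the following properties.
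\begin{itemize}
\item Each permutation induces a constant order on the indices $\eps\in\set{0,1}^j$.
\item Each permutation has a constant partition of $\set{0,1}^j$ into \emph{clusters}, and one string for each cluster. This string is a prefix of the rank string of $y_\eps$ for every $\eps$ in the cluster.
\item The strings have room $\theta^3J^{-2j}$ at precision $N^{4(h-j)+20}$, and their total weight $\sum_iJ^{D_i}$ is at most $2^jJm$.
\end{itemize}
These properties hold for $j=0$. For $j<h$, the lemma applies with one group for each permutation and $c=2^h$. Set $y_{\eps0}=y_\eps(\omega)$ and $y_{\eps1}=y_\eps(\bar\omega)$. By (i), the new elements are distinct, and each permutation orders them in a constant way. Replace each cluster $B$ outside $F$ by $B\times\set{0,1}$, with the same depth. \emph{Split} each cluster $B$ in $F$ into $B\times\set0$ and $B\times\set1$, and increase the depth by $\Delta$. Take the new strings from (ii). The total weight $w$ grows by at most $2\theta\cdot w/(2\theta)=w$, so all three properties persist.

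A cluster that arose through $g$ splits has weight $J\theta^g\le2^hJm<J\theta^{r+1}$, so $g\le r$. Record its splits as a binary word of length $g$. Distinct clusters of one permutation have incomparable words, and these remain distinct when padded with zeros to length $r$. Let $Q_j\subseteq\set{0,1}^j$ consist of the vectors with at most $d$ ones. A cluster that meets $Q_j$ has at most $d$ ones in its word. So, for each permutation, at most $a=\binom r{\le d}$ clusters meet $Q_j$.

Call the order and the partition that a permutation induces on $Q_j$ its \emph{state} after $j$ steps. The next state is determined by the current one, the at most $a^2$ comparisons in (i) between the clusters that meet $Q_j$ and their copies, and which of these clusters lie in $F$. So each state has at most $2^{a^2+a}\le2^{2a^2}$ successors, and the family induces at most $2^{2ha^2}<t$ orders on $\set{y_\eps:\eps\in Q_h}$. This set has $\binom h{\le d}\ge k$ elements, and no subset of it is $t$-shattered.
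\end{proof}

For the lower bound in Theorem~\ref{thm:main}, we may assume that $\log s>6$. Take $h=d=\ceil{\log k}$ and $r=\ceil{\frac12\log s}-2$. Then $2h\binom r{\le d}^2\le4^{r+1}\log k<\log t$ and $r/(r+3)\ge1-6/\log s$, as required.

\section{Upper bounds}\label{sec:upper}

We begin with a variant of the lexicographic construction in~\cite{gmt}. An \emph{encoding} is an injective map $\phi\colon[n]\to\Sigma^l$ in which different positions use disjoint sets of symbols. The \emph{branching graph} of a set $X\subseteq[n]$ has vertex set $\Sigma$. For all distinct $x,y\in X$ it has the edge $\set{\phi(x)_i,\phi(y)_i}$, where $i$ is the first position in which $\phi(x)$ and $\phi(y)$ differ. A symbol is \emph{active} for $X$ if it is not isolated in this graph.

\begin{lemma}\label{lem:lex}
For every encoding, there is a family of $\cO(\log\abs\Sigma)$ permutations of $[n]$ that $2^{v/2}$-shatters every set of size $k$ with $v$ active symbols.
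\end{lemma}

\begin{proof}
By Spencer's bound $f_{k^2}(\abs\Sigma,(k^2)!)=\cO(\log\abs\Sigma)$, some family of this many orders of $\Sigma$ induces every order on every set of at most $k^2$ symbols. Each of them gives a lexicographic order of $[n]$. The branching graph of a set $X$ of size $k$ has $v\le k^2$ active symbols and contains a forest with at least $v/2$ edges. Every orientation of this forest extends to an order of the active symbols, and different orientations induce different orders on $X$.
\end{proof}

So we need encodings with short symbols in which every set has many active symbols. The obstacle is that different pairs may branch at the same two symbols, and we will attach extra information to the symbols to tell such pairs apart. We write elements of $[n]$ as sequences of blocks. Pairs that branch at block $p$ carry a hash $h_p$ of the earlier blocks. If this hash fails to distinguish two earlier blocks $y$ and $y'$, then labels attached to $y$ and $y'$ will reveal block $p$ instead. Conlon, Fox, Lee, and Sudakov~\cite{cfls} used a similar division of labour between rows and columns in the grid Ramsey problem. Our setting is more restrictive, because each label can depend on only one of $y$ and $y'$.

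The next lemma provides the hashes and the labels. The labels come from the two-server private information retrieval scheme of Chor, Goldreich, Kushilevitz, and Sudan~\cite{cgks}, viewed through partial derivatives as by Woodruff and Yekhanin~\cite{wy}. That scheme needs $y-y'$ to have a prescribed direction. We use a tensor power to relax this to the equality of two short hashes.

\begin{lemma}\label{lem:label}
Let $\eta=2^{-14}$ and let $w$ be a positive multiple of $192$. Put $b=96^w$, $K=2^{15w}$, and $N=bK$, and let $\KK$ be the field with $2^b$ elements. There are functions $h_p$ on $\KK$ for $p\in[K]$, with values of at most $bN^{-\eta}$ bits, and a function $\Lambda$ on $\KK\times\KK^K$, with values of at most $3N^{1-\eta}$ bits, such that the following holds. If $y\ne y'$ and $h_p(y)=h_p(y')$, then the pair $(\Lambda(y,z),\Lambda(y',z))$ determines $z_p$ for all $z\in\KK^K$.
\end{lemma}

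\begin{proof}
Let $U$ be the vector space over $\mathbb F_2$ with basis $e_{c,a}$, where $c\in[3]$ and $a\in[32]$, and let $P=[32]^3$. Identify $\KK$ with $U^{\otimes w}$ as a vector space over $\mathbb F_2$, and identify $[K]$ with $P^w$. For $a\in P$, put $\one_a=e_{1,a_1}+e_{2,a_2}+e_{3,a_3}$, and fix a projection $\pi_a\colon U\to U$ whose kernel is spanned by $\one_a$. Put $u=w/192$, and note that $e^{-w/768}\le N^{-\eta}$, since $N\le e^{15w}$.

For $p\in P^w$ and $I\subseteq[w]$, let $y_{p,I}$ be the result of applying $\mathrm{id}-\pi_{p_i}$ to the $i$-th tensor factor of $y$ for $i\in I$, and $\pi_{p_i}$ for $i\notin I$. Then $y=\sum_Iy_{p,I}$, and $y_{p,I}$ lies in a space of dimension $95^{w-\abs I}$. Define
\[
h_p(y)=(y_{p,I})_{\abs I\le u}.
\]
By Chernoff's inequality, this takes $b\cdot\PP(\mathrm{Bin}(w,1/96)\le u)\le be^{-w/768}$ bits.

The label has one part for each $I\subseteq[w]$ with $\abs I>u$ and each $p'\in P^{[w]\setminus I}$. Apply $\pi_{p'_i}$ to the $i$-th factor of $y$ for all $i\notin I$. Using a fixed $\mathbb F_2$-linear embedding of $U^{\otimes([w]\setminus I)}$ into $\KK$, view the result as an array $\tilde y$ of elements of $\KK$ indexed by $([3]\times[32])^I$. For $c\in[3]$, let $\tilde y_c\in\KK^{[32]^I}$ be the subarray in which all first indices equal $c$. A triple $a_1,a_2,a_3\in[32]^I$ is an element of $P^I$, so together with $p'$ it indexes an entry of $z$. Consider the trilinear form
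\[
\Phi(\alpha_1,\alpha_2,\alpha_3)=\sum_{a_1,a_2,a_3\in[32]^I}z_{(a_1,a_2,a_3),p'}\,\alpha_1(a_1)\alpha_2(a_2)\alpha_3(a_3).
\]
This part of $\Lambda(y,z)$ lists the coefficients of the three linear forms $\Phi(\cdot,\tilde y_2,\tilde y_3)$, $\Phi(\tilde y_1,\cdot,\tilde y_3)$, and $\Phi(\tilde y_1,\tilde y_2,\cdot)$. The total number of elements of $\KK$ in the label is
\[
\sum_{j>u}\binom wj32^{3(w-j)}\cdot3\cdot32^j\le3Ke^{-u}\Big(1+\frac e{1024}\Big)^w\le3Ke^{-w/768}.
\]

Now suppose that $v=y-y'\ne0$ and $h_p(v)=0$. Choose an inclusion-minimal set $I$ with $v_{p,I}\ne0$. Then $\abs I>u$. Consider the part of the labels given by $I$ and by the restriction $p'$ of $p$ to $[w]\setminus I$. By minimality,
\[
\tilde v=\sum_{I'\subseteq I}v_{p,I'}=v_{p,I}=\Big(\bigotimes_{i\in I}\one_{p_i}\Big)\otimes\kappa
\]
for some non-zero $\kappa\in\KK$, which depends only on $v$ and $p$. So each $\tilde v_c$ has a single non-zero entry, which equals $\kappa$, and $\Phi(\tilde v_1,\tilde v_2,\tilde v_3)=\kappa^3z_p$. On the other hand, substituting $\tilde v_c=\tilde y_c-\tilde y'_c$ expands this expression into eight terms. In each term, at least two of the three arguments come from the same one of $y$ and $y'$. So each term can be computed from $y$, $y'$, and the two labels, and hence so can $z_p$.
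\end{proof}

From now on, choose the least $w$ in Lemma~\ref{lem:label} with $N\ge\log n$. Then $N=\cO(\log n)$, and we identify $[n]$ with a subset of $\KK^K$. The coordinates $x_p$ of an element $x$ are its \emph{blocks}. Let $L$ be a power of two that divides $K$. Group the blocks into $L$ consecutive \emph{layers} of equal size, and write $x[j]$ for the content of layer $j$. For a block $p$, put
\[
g_p(x)=\big(h_p(x_{p'}):p'\text{ lies in an earlier layer than }p\big).
\]

If $x$ and $y$ first differ in block $p$, and $p$ lies in layer $j$, then the \emph{type} of this pair is $(j,\set{x[j],y[j]},g_p(x))$. Note that the type determines $p$. Fix an order on the possible contents of a layer. A \emph{cube} with types $\tau_1,\dots,\tau_d$, which lie in layers $j_1<\dots<j_d$, is a family $(x^\eps)_{\eps\in\set{0,1}^d}$ with the following property. Whenever $\eps$ and $\eps'$ first differ in position $a$, with $\eps_a=0$, the pair $x^\eps,x^{\eps'}$ has type $\tau_a$ and $x^\eps[j_a]<x^{\eps'}[j_a]$. We call $d$ its dimension. In a cube, the content $x^\eps[j_a]$ depends only on $\eps_a$.

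The following count is a version of the order-shattering theorem of Anstee, R\'onyai, and Sali~\cite{ars}.

\begin{lemma}\label{lem:cubes}
The cubes in a non-empty set $X\subseteq\KK^K$ have at least $\abs X$ different sequences of types, including the empty sequence.
\end{lemma}

\begin{proof}
We use induction on $\abs X$, the case $\abs X=1$ being trivial. Let $j$ be the first layer on which $X$ is not constant, and partition $X$ according to the content of this layer. Types within a part lie in later layers. All pairs between two given parts have the same type, which lies in layer $j$, and different pairs of parts have different types.

Suppose that a sequence occurs in exactly $c\ge1$ parts. Joining a cube in one of these parts to a cube in each of the other $c-1$ gives $c-1$ different extensions of the sequence by a type in layer $j$. Together with the sequence itself, this accounts for $c$ sequences in $X$. So $X$ has at least as many sequences as its parts have in total.
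\end{proof}

We can now give the construction. Two encodings ensure that a set with few orders has few types, and therefore contains a large cube. The remaining encodings exploit the cube.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\sigma=\log s\ge1$, so that $r\le21\sigma$. Let $L$ be the power of two with $N^{\eta/(r+1)}\le L<2N^{\eta/(r+1)}$. We use the following encodings of $x$.
\begin{enumerate}[label=(\arabic*)]
\item List the symbols $(j,x[j])$ for $j=1,\dots,L$.
\item List the symbols $(p,x_p,g_p(x))$ for $p=1,\dots,K$.
\item For each set $E$ of $r$ layers, let $x_E\in\KK^K$ be obtained from $x$ by setting all blocks outside these layers to zero. First list $(p,x_p)$ for the blocks $p$ in the layers of $E$, and then list $(p,x_p,\Lambda(x_p,x_E))$ for the other blocks, both times in increasing order of $p$.
\end{enumerate}
In each encoding, two elements first differ at the first listed layer or block in which their contents differ. The symbols have $\cO(N/L)$ bits in (1), and $\cO(N^{1-\eta})$ bits in (2) and (3). So Lemma~\ref{lem:lex} gives a family of
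\[
\cO(N/L+L^rN^{1-\eta})=\cO(N^{1-\eta/(r+1)})
\]
permutations in total. Suppose, for a contradiction, that some set $X$ of size $k$ is not $t$-shattered by this family.

We first show that $X$ contains a cube of dimension $d=\floor{(\log k)/(64\sigma)}$. Note that $d\ge(\log k)/(128\sigma)\ge2r$. Let $v_j$ be the total number of active symbols of (1) and (2) that belong to layer $j$. By Lemma~\ref{lem:lex}, $v=\sum_jv_j\le4\log t=4s\log k$. A type of a pair in $X$ that lies in layer $j$ is determined by two active symbols of (1) and one of (2), so there are at most $v_j^3$ such types. If $X$ has no cube of dimension $d$, then it has none of larger dimension either, and Lemma~\ref{lem:cubes} gives
\[
k\le\sum_{\substack{I\subseteq[L]\\\abs I\le d}}\prod_{j\in I}v_j^3\le\binom v{\le d}^3\le\Big(\frac{4es\log k}{d}\Big)^{3d}\le(2^{11}s\sigma)^{3d}\le2^{39\sigma d}<k.
\]
So there is such a cube $(x^\eps)$. Let $j_a$ and $p_a$ be the layer and the block of its $a$-th type, and consider encoding (3) with $E=\set{j_{d-r+1},\dots,j_d}$.

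Fix $a\le d-r$, and let $y$ and $y'$ be the contents of block $p_a$ when $\eps_a=0$ and $\eps_a=1$, respectively. For $a'>d-r$, the value $g_{p_{a'}}(x^\eps)$ is part of the type $\tau_{a'}$, and so it does not depend on $\eps$. Since $p_a$ lies in an earlier layer than $p_{a'}$, it follows that
\begin{equation}\label{eq:collide}
h_{p_{a'}}(y)=h_{p_{a'}}(y')\qquad\text{for all }a'>d-r.
\end{equation}
The vector $z=x^\eps_E$ depends only on the last $r$ bits of $\eps$, and its blocks $z_{p_{a'}}$ with $a'>d-r$ determine these bits. Two points of the cube whose indices differ only in position $a$ agree on the layers of $E$ and first differ in block $p_a$. They therefore contribute the edge
\[
\set[\big]{(p_a,y,\Lambda(y,z)),\ (p_a,y',\Lambda(y',z))}
\]
to the branching graph. By~\eqref{eq:collide} and Lemma~\ref{lem:label}, this edge determines $z_{p_{a'}}$ for all $a'>d-r$. So the $2^r$ choices of the last $r$ bits give $2^r$ distinct edges. These edges form a bipartite graph, which must have at least $2\cdot2^{r/2}$ vertices.

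Different values of $a$ give disjoint sets of symbols. Hence, $X$ has at least $2\cdot2^{r/2}(d-r)$ active symbols in this encoding. Since
\[
2^{r/2}(d-r)\ge\frac{2^{10\sigma}\log k}{256\sigma}\ge s\log k=\log t,
\]
Lemma~\ref{lem:lex} shows that $X$ is $t$-shattered, a contradiction.
\end{proof}

As $r+1\le22\log s$, this also completes the proof of Theorem~\ref{thm:main}.

\section{Open Problems}\label{sec:open}

Theorem~\ref{thm:main} places the transition to nearly logarithmic growth at polynomial $t$, but it does not give the exact exponent, and we have not tried to optimise its constants. We do not even know that an exact exponent always exists.

\begin{question}
Does $\log f_k(n,t)/\log\log n$ converge as $n\to\infty$ for all $k$ and $t$?
\end{question}

The $\sqrt{\log n}$ regime begins at a value of $t$ that is linear in $k$, and we have shown that it ends at a polynomial one. It would be interesting to know whether it contains any superlinear power of $k$.

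\begin{question}
Is there an $\eps>0$ such that $f_k(n,k^{1+\eps})=(\log n)^{1/2+o(1)}$ as $n\to\infty$ for all large $k$?
\end{question}

Our construction is far from this, because the saving $\eta$ in Lemma~\ref{lem:label} is small. Finding the best possible lengths of the hashes and labels in that lemma seems to be a natural problem in its own right.

Finally, our upper bound only applies when $\log\log t$ is at most a small multiple of $\sqrt{\log k}$. Some restriction of this kind is needed: for $t\ge2^{k^\eps}$, Theorem~\ref{thm:lower} shows that the exponent is within $k^{-\Omega(\eps^2)}$ of $1$, which is much closer than $1/\log s$. We leave open whether this dependence on $\eps$ is the right one.

\begin{thebibliography}{10}

\bibitem{ars}
R.~P. Anstee, L.~R\'onyai, and A.~Sali.
Shattering news.
\emph{Graphs and Combinatorics} 18 (2002), 59--73.

\bibitem{cgks}
B.~Chor, O.~Goldreich, E.~Kushilevitz, and M.~Sudan.
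Private information retrieval.
\emph{Journal of the ACM} 45 (1998), 965--981.

\bibitem{cfls}
D.~Conlon, J.~Fox, C.~Lee, and B.~Sudakov.
On the grid Ramsey problem and related questions.
\emph{International Mathematics Research Notices} (2015), 8052--8084.

\bibitem{fps}
J.~Fox, J.~Pach, and A.~Suk.
Semi-algebraic colorings of complete graphs.
arXiv:1505.07429.

\bibitem{furedi}
Z.~F\"uredi.
Scrambling permutations and entropy of hypergraphs.
\emph{Random Structures \& Algorithms} 8 (1996), 97--104.

\bibitem{gmt}
A.~Gir\~ao, L.~Michel, and Y.~Tamitegama.
Small families of partially shattering permutations.
arXiv:2407.05773 (2024).

\bibitem{jw}
J.~R. Johnson and B.~Wickes.
Shattering $k$-sets with permutations.
\emph{Order} (2023). arXiv:2112.01946.

\bibitem{radhakrishnan}
J.~Radhakrishnan.
A note on scrambling permutations.
\emph{Random Structures \& Algorithms} 22 (2003), 435--439.

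\bibitem{spencer}
J.~Spencer.
Minimal scrambling sets of simple orders.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae} 22 (1972), 349--353.

\bibitem{wy}
D.~Woodruff and S.~Yekhanin.
A geometric approach to information-theoretic private information retrieval.
\emph{SIAM Journal on Computing} 37 (2007), 1046--1056.

\end{thebibliography}
\end{document}
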